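\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}

\title{Linking number from interacting topologically massive $p$-form
theories at arbitrary mass and coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the interacting topologically massive $BC$ theory on a lattice
gives the linking number of two homologically trivial surfaces, of dimensions
$p$ and $D-p-1$, with an error exponentially small in their distance. For a
class of nonlinear Lagrangians that includes those of Born--Infeld type, the
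bound holds at every mass and every coupling, uniformly in the volume and in
the lattice spacing. We also obtain the phase of Wilson surfaces, an optimal
bound for positive definite weights, and the case of general local
interactions at large mass.
\end{abstract}

\vspace{0.5cm}

Gauge fields of higher rank couple to strings and membranes in the way that a
vector potential couples to particles, and their correlation functions can
detect how such objects wind around each other. The basic example is the
theory of a $p$-form $B$ and a $(D-p-1)$-form $C$ with action
$m\int B\wedge dC$, due to Horowitz \cite{hor} and to Blau and Thompson
\cite{blau}. Horowitz and Srednicki \cite{hs} found that in this theory
\begin{equation}\label{top}
m\vev{\int_U B\int_V C}=iL(U,V),
\end{equation}
where $L(U,V)$ is the linking number of the disjoint surfaces $U$ and $V$.

Maxwell terms turn this model into a topologically massive theory
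\cite{djt,abl}, whose correlators depend on the metric. Its large mass
behaviour in three dimensions was studied in \cite{gmr,llsv}. Gomes and Landim
\cite{gl} recovered (\ref{top}) in any dimension, for the free theory at low
energy, by expanding in $\ast d/m$ and dropping the non-local terms. Lattice
Chern--Simons and $BF$ theories with quadratic actions have since been solved,
and their linking phases computed \cite{chen,xu,peng,ikeda}. Interactions were
considered by Lemes \emph{et al.} \cite{pert3,pertD}. They showed that local
vertices built from $dB$ and $dC$ do not change (\ref{top}) at any order of
perturbation theory, a statement akin to the Coleman--Hill theorem \cite{ch}.
Their argument does not control the sum of the series, and it excludes the
Maxwell terms. For related lattice Higgs models, rigorous results on clustering
and on anyonic statistics are available in restricted ranges of the couplings
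\cite{os,fm,cy}.

In this paper we keep both the Maxwell terms and the interactions, and we make
no expansion in the coupling or in $1/m$ to reach our main result,
Eq.~(\ref{main}). It states that (\ref{top}) holds with an explicit,
exponentially small error for \emph{every} $m>0$, on any cell decomposition of
a closed oriented manifold, whenever the Boltzmann weight of the field
strengths is a mixture of Gaussians. The constants depend neither on the volume
nor on the strength of the interaction. We extend this to any number of
surfaces and to Wilson surfaces. A second argument treats positive definite
weights at every mass, with the best constant, and general local interactions
at large mass, including the vertex of \cite{pertD}. We know of no earlier
proof of (\ref{top}) at long distance for an interacting theory at all masses
and couplings.

Several of our tools come from the study of random surfaces. Gaussian mixtures
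were used there in \cite{bk,bs,brsp}, and monotonicity in the mixing variables
in \cite{buch,sellke}; see \cite{bcs} for recent developments. Those works
concern real actions. Our action is complex, and we must show that positivity
and monotonicity survive the topological term. The weighted estimate below
follows the method of Combes, Thomas and Agmon \cite{ct,agmon}. Estimates of
this kind were combined with first passage percolation in \cite{bd,ap}.

\medskip

We work in Euclidean signature and, as in \cite{adams}, place the two fields on
dual lattices. Let $\mathcal{M}_D$ be a closed, connected, oriented manifold
with a finite regular piecewise linear cell decomposition, for instance a
triangulation or a periodic cubic lattice, and let $0\le p\le D-1$. The field
$B$ is a real function on the $p$-cells. The field $C$ is a real function on
the dual $(D-p-1)$-cells, which we label by the $(p+1)$-cells that they cross.
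We write $d$ for the coboundary matrix from $p$-cells to $(p+1)$-cells and
$d^\dagger$ for its transpose. The dual cells are oriented so that each dual
$(D-p)$-cell crosses its $p$-cell positively, and so that the boundary of a dual
$(D-p)$-chain is computed by the matrix $d$. The field strengths are then
\begin{equation}
H_B=dB,\qquad H_C=d^\dagger C .
\end{equation}
The product $(f,g)=\sum_xf_xg_x$, with $x$ running over cells, is bilinear even
for complex vectors, and $\|f\|^2=(\bar f,f)$.

Let $U=\partial\Sigma$ be a $p$-chain of the lattice and $V=\partial W$ a
$(D-p-1)$-chain of the dual lattice. Their coefficient vectors are
$u=d^\dagger\sigma$ and $v=dw$, and we put $B(U)=(u,B)$ and $C(V)=(v,C)$. The
linking number is the intersection number of $U$ with $W$,
\begin{equation}\label{link}
L(U,V)=(u,w)=(\sigma,v).
\end{equation}
For an embedded surface, $\|u\|^2$ is the number of its cells. We allow real
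coefficients, so that charges and smeared surfaces are included.

To describe local interactions, we partition the set of all $p$-cells and
$(p+1)$-cells into blocks $\alpha$. Two distinct blocks are neighbours if a
cell of one is a face of a cell of the other. This makes the blocks into a
connected graph. Let $\Delta$ bound both the number of neighbours of a block
and the number of nonzero entries in a row or column of $d$. On the cubic
lattice a block may consist of the cells with a common lowest corner, and then
$\Delta=2D$. We denote by $r$ the graph distance between the blocks that
support $u$ and those that support $v$, and by $N$ the number of blocks that
support $u$. Wherever $r$ appears we assume $r\ge2$.

The action, in lattice units, is
\begin{equation}\label{action}
S=\cK(H)-im\,(C,dB),\qquad m>0,
\end{equation}
where $H$ collects the two field strengths. Throughout, $\cK$ is real and even,
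$\cK(0)=0$, and $e^{-\cK}$ decreases faster than any power of $\|H\|$. Our main
case is
\begin{equation}\label{mix}
\cK=\sum_\alpha F_\alpha\big(\tfrac12\|H_\alpha\|^2\big),\qquad
e^{-F_\alpha(s)}=\int_0^\infty e^{-as}\mu_\alpha(da),\qquad
\int_0^\infty a\,\mu_\alpha(da)\le1 .
\end{equation}
Here $H_\alpha$ is the restriction of $H$ to the block $\alpha$, and the
$\mu_\alpha$ are probability measures on $(0,\infty)$. The last condition says
that the Maxwell coefficient $F_\alpha'(0)$ is at most one. Any other uniform
bound reduces to this one by rescaling the fields and $m$.

The representation (\ref{mix}) exists whenever $F_\alpha(0)=0$, $F_\alpha'$ is
completely monotone and $F_\alpha'(0)\le1$ \cite[Sec.~XIII.4]{feller}. Examples
are
\begin{equation}\label{BI}
F(s)=\frac{(1+\lambda s)^\kappa-1}{\kappa\lambda},\qquad 0<\kappa\le1,\quad
0<\lambda<\infty .
\end{equation}
The value $\kappa=1$ gives the free theory of \cite{gl}, and $\kappa=1/2$ gives
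the square root Lagrangian of Born--Infeld type. For $\kappa<1/2$ the
Lagrangian is not convex in $H$. Blocks that contain cells of both dimensions
produce vertices coupling $H_B$ to $H_C$.

As in \cite{gl}, it is convenient to group the fields in a doublet:
\begin{equation}
\Phi=\begin{pmatrix}B\\ C\end{pmatrix},\qquad
Q=\begin{pmatrix}0&d^\dagger\\ d&0\end{pmatrix},\qquad
H=Q\Phi,\qquad S=\cK(Q\Phi)-\frac{im}{2}(\Phi,Q\Phi).
\end{equation}
The action is invariant under shifts of $\Phi$ by $\ker Q$, which contains the
gauge transformations and the harmonic zero modes. So are the observables
$\Phi(J)=(J,\Phi)$ with real $J\in\ran Q$. We fix the gauge by integrating over
$\ran Q$ with Lebesgue measure,
\begin{equation}
Z=\int_{\ran Q}e^{-S}\,d\Phi,\qquad
\vev{G}=\frac1Z\int_{\ran Q}G\,e^{-S}\,d\Phi .
\end{equation}
The integrals converge absolutely for polynomially bounded $G$. That $Z\neq0$
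is part of what we have to prove. On $\ran Q$ the operator $Q$ is invertible,
and we set $L(J,J')=(J,Q^{-1}J')$. For $J=(u,0)$ and $J'=(0,v)$ this is the
linking number (\ref{link}). It vanishes for two sources of the same kind.

\medskip

We first remove the complex phase from the problem. Insert (\ref{mix}) in the
functional integral, with one variable $a_\alpha$ for each block. Let $A$ be
the diagonal matrix with entries $a_x=a_\alpha$ for $x\in\alpha$. At fixed $a$
the action is $\frac12(\Phi,M\Phi)$, where
\begin{equation}
M=(QA-im)Q .
\end{equation}
The real part of $M$ is positive definite on $\ran Q$. We shall express
everything through the real symmetric matrix
\begin{equation}
\cO=A^{1/2}QA^{1/2}=\begin{pmatrix}0&d_a^\dagger\\ d_a&0\end{pmatrix},\qquad
(d_a)_{xy}=\sqrt{a_xa_y}\;d_{xy}.
\end{equation}

The Gaussian partition function $Z_a$ is positive, because the integral over
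$C$ is the Fourier transform of a centred Gaussian. Hence
$Z_a=|\det(M/2\pi)|^{-1/2}$, with the determinant taken on $\ran Q$. The matrix
$QA$ maps the whole space into $\ran Q$ and is similar to $\cO$. Therefore
\begin{equation}
Z_a=Z_0\,\big|\det(1+i\cO/m)\big|^{-1/2},\qquad
Z_0=\big|{\det}_{\ran Q}(mQ/2\pi)\big|^{-1/2}.
\end{equation}
The off-diagonal form of $\cO$ and the Cauchy--Binet formula give
\begin{equation}\label{det}
\det\Big(1+\frac{i\cO}{m}\Big)=\det\Big(1+\frac{d_a^\dagger d_a}{m^2}\Big)
=\sum_{|I|=|I'|}\frac{(\det d_{I'I})^2}{m^{2|I|}}\prod_{x\in I\cup I'}a_x ,
\end{equation}
where $I$ and $I'$ are sets of $p$-cells and $(p+1)$-cells. All coefficients
are nonnegative, so $Z_a$ is at most $Z_0$ and is nonincreasing in every
$a_\alpha$.

Let $\E$ denote the average in the product measure $\prod_\alpha\mu_\alpha$.
By Fubini's theorem $Z=\E Z_a>0$, and
\begin{equation}\label{nu}
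\vev{G}=\nu\big(\vev{G}_a\big),\qquad \nu(g)=\frac{\E(Z_ag)}{\E Z_a},
\end{equation}
where $\vev{\cdot}_a$ is the Gaussian average and $\nu$ is a true probability
measure. Harris' inequality \cite{harris} states that a nonincreasing and a
nondecreasing function of independent real variables have nonpositive
covariance. It follows that
\begin{equation}\label{dom}
\nu(g)\le\E g\qquad\text{for every nondecreasing } g\ge0 .
\end{equation}

The Gaussian propagator can be found without expanding in $1/m$. The identity
$MA^{1/2}=QA^{1/2}(\cO-im)$ shows that, for $J'\in\ran Q$,
\begin{equation}
M\Big[Q^{-1}-A^{1/2}(\cO-im)^{-1}A^{1/2}\Big]J'=(QA-im)J'-QAJ'=-imJ' .
\end{equation}
For a source $J$ put
\begin{equation}
j=A^{1/2}J,\qquad \varphi=(\cO-im)^{-1}j,
\end{equation}
and define $j'$ and $\varphi'$ from $J'$ in the same way. Components in
$\ker Q$ are annihilated by $M$ and are orthogonal to $J$, so we obtain
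\begin{equation}\label{prop}
m\vev{\Phi(J)\Phi(J')}_a=iL(J,J')-iR(J,J'),\qquad
R(J,J')=(j,\varphi')=(j',\varphi).
\end{equation}
The topological term does not depend on $a$. For $A=1$, the remainder $R$ is
the non-local part that was dropped in \cite{gl}. Since $\cO$ is real and
symmetric,
\begin{equation}\label{energy}
\im(j,\varphi)=m\|\varphi\|^2,\qquad \|\varphi\|\le\frac{\|j\|}{m},\qquad
|R(J,J')|\le\frac{\|j\|\,\|j'\|}{m}.
\end{equation}

\medskip

We now show that $R$ decays. The variables $a_\alpha$ may be arbitrarily large,
so we measure distances in a metric adapted to them. Give the link between two
neighbouring blocks the length $l_{\alpha\beta}$ defined by
\begin{equation}\label{length}
\sinh l_{\alpha\beta}=\frac{m}{2\Delta\sqrt{a_\alpha a_\beta}} .
\end{equation}
Let $\tau_\alpha$ be the length of the shortest path from $\alpha$ to the
support of $J'$. Suppose that $f$ is a real function on cells, constant on
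blocks, with $|f_\alpha-f_\beta|\le l_{\alpha\beta}$ for all neighbours. Then
every complex vector $\chi$ satisfies
\begin{equation}\label{agmon}
\im\Big(\overline{(\cO-im)\chi},\,e^{2f}\chi\Big)\ge\frac m2\,\|e^f\chi\|^2 .
\end{equation}
Indeed, with $\psi=e^f\chi$ the left side equals
\[
m\|\psi\|^2+\sum_{x,y}\cO_{xy}\sinh(f_x-f_y)\,\im(\psi_x\bar\psi_y).
\]
By (\ref{length}), the modulus of the sum is at most
$(m/2\Delta)\sum_{x,y}|Q_{xy}||\psi_x||\psi_y|\le\frac m2\|\psi\|^2$.

Take $f=\tau$ and $\chi=\varphi'$ in (\ref{agmon}). As $\tau$ vanishes on the
support of $j'$, the left side is $m\|\varphi'\|^2$. Thus
$\|e^\tau\varphi'\|\le\sqrt2\,\|\varphi'\|$, and
\begin{equation}\label{Rbound}
|R(J,J')|\le\|e^{-\tau}j\|\,\|e^\tau\varphi'\|
\le\frac{\sqrt2}{m}\,\|e^{-\tau}j\|\,\|j'\| .
\end{equation}

It remains to compare $\tau$ with the graph distance. Let
$n=\lfloor r/2\rfloor$, fix $T\ge1$, and define $\gamma$ by
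\begin{equation}\label{gamma}
\sinh\gamma=\frac{m}{2\Delta T}.
\end{equation}
Call a pair of distinct blocks stiff if $a_\alpha a_\beta>T^2$. By Markov's
inequality and (\ref{mix}), this has probability at most $T^{-2}$ in the
product measure. Let $\cB_\alpha$ be the event that, for some self-avoiding
path $\alpha,\alpha_1,\dots,\alpha_{2n}$, at least $n/2$ of the $n$ disjoint
pairs $\{\alpha_{2k-1},\alpha_{2k}\}$ are stiff. There are at most
$\Delta^{2n}$ paths and $2^n$ ways to choose the stiff pairs, so
$\E 1_{\cB_\alpha}\le(2\Delta^2/T)^n$. The event $\cB_\alpha$ is increasing and
does not involve $a_\alpha$. Hence (\ref{dom}) gives
\begin{equation}\label{bad}
\nu(a_\alpha)\le1,\qquad
\nu(\cB_\alpha)\le\Big(\frac{2\Delta^2}{T}\Big)^n,\qquad
\nu(a_\alpha1_{\cB_\alpha})\le\Big(\frac{2\Delta^2}{T}\Big)^n .
\end{equation}
Let $\alpha$ be at graph distance at least $r$ from the support of $J'$. A
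shortest path from $\alpha$ to that support is self-avoiding and has at least
$2n$ steps. Outside $\cB_\alpha$, more than $n/2$ of these steps have length at
least $\gamma$, so that
\begin{equation}\label{good}
\tau_\alpha\ge n\gamma/2\qquad\text{outside }\cB_\alpha .
\end{equation}
Consequently $\nu(a_\alpha e^{-2\tau_\alpha})\le e^{-n\gamma}+(2\Delta^2/T)^n$.
The choice
\[
e^{2\gamma}=1+\frac{m}{2\Delta^3},\qquad T=2\Delta^2e^{\gamma}
\]
satisfies (\ref{gamma}) and makes the two terms equal. Summing over the support
of $J$, we find
\begin{equation}\label{avg}
\nu\big(\|e^{-\tau}j\|^2\big)\le2e^{-n\gamma}\|J\|^2,\qquad
\nu\big(\|j'\|^2\big)\le\|J'\|^2 .
\end{equation}
By (\ref{Rbound}) and the Cauchy--Schwarz inequality,
$\nu(|R|)\le2e^{-n\gamma/2}\|J\|\|J'\|/m$. We insert this in (\ref{nu}) and
(\ref{prop}), use $n\ge(r-1)/2$, and arrive at the main result.

\emph{For every action of the form (\ref{mix}) and every $m>0$, the partition
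function is positive and}
\begin{equation}\label{main}
\boxed{\;\big|\,m\vev{B(U)\,C(V)}-iL(U,V)\,\big|\le
\varepsilon_r\,\frac{\|u\|\,\|v\|}{m},\qquad
\varepsilon_r=2\Big(1+\frac{m}{2\Delta^3}\Big)^{-(r-1)/8}.\;}
\end{equation}
In particular, at fixed $m$ the correlator determines the integer $L(U,V)$ of
two embedded surfaces as soon as their distance exceeds a constant times the
logarithm of their size. The constant is the same for all couplings $\lambda$
and $\kappa$ in (\ref{BI}).

The same proof applies to sources $J_1,\dots,J_{2k}$ at mutual distances at
least $r$. Use Wick's theorem at fixed $a$ and expand each propagator by
(\ref{prop}). In a term with at least one factor $R$, bound one such factor by
(\ref{Rbound}) and the others by (\ref{energy}). The quantities $\|j_b\|^2$ are
nondecreasing in $a$ and independent in the product measure. By (\ref{dom}),
$\nu(\prod_b\|j_b\|^2)\le\prod_b\|J_b\|^2$ for any set of distinct indices $b$.
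The Cauchy--Schwarz inequality and (\ref{avg}) then give
\begin{equation}\label{many}
\Big|m^k\Big\langle\prod_{b=1}^{2k}\Phi(J_b)\Big\rangle
-i^k\sum_\pi\prod_{\{b,c\}\in\pi}L(J_b,J_c)\Big|
\le\varepsilon_r\sum_\pi\prod_{\{b,c\}\in\pi}
\Big(|L(J_b,J_c)|+\frac{\|J_b\|\|J_c\|}{m}\Big),
\end{equation}
where $\pi$ runs over pairings. Thus every correlator of well separated
surfaces approaches its value in the pure $BC$ theory.

These bounds survive the removal of the cutoff. On a cubic lattice of spacing
$\epsilon$, the lattice mass, fields and sources are $\epsilon$,
$\epsilon^{(D-2)/2}$ and $\epsilon^{(D+2)/2}$ times the physical ones. Both
sides of (\ref{main}) then carry one factor $\epsilon$. For smoothly smeared
surfaces at physical distance $\varrho$, every limit point of the correlator as
$\epsilon\to0$ obeys, in physical units,
\begin{equation}\label{cont}
\big|\,m\vev{B(U)\,C(V)}-iL(U,V)\,\big|\le
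\frac2m\,\|u\|_{L^2}\|v\|_{L^2}\;e^{-m\varrho/(128D^3)} .
\end{equation}
This is true however the interaction is tuned with $\epsilon$ within the class
(\ref{mix}).

For the free theory no lattice is needed. On any closed oriented Riemannian
manifold, (\ref{prop}) holds with $A=1$ and $Q=d+d^\dagger$, acting on coexact
$p$-forms and exact $(p+1)$-forms. We have
$(Q-im)^{-1}=i\int_0^\infty e^{-mt}e^{-itQ}dt$, and $e^{-itQ}$ propagates
supports with speed at most one \cite{chernoff}. Only $t\ge\varrho$ contributes
to $R$. The error in the formula of \cite{gl} is therefore at most
$m^{-1}\|u\|_{L^2}\|v\|_{L^2}e^{-m\varrho}$, whatever the curvature.

\medskip

We turn to Wilson surfaces. Their expectation values are themselves
exponentially small in the size of the surfaces, so we need a bound on the
relative error. Take $J=(u,0)$ and $J'=(0,v)$. In the formula
$(\cO-im)^{-1}=(\cO+im)(\cO^2+m^2)^{-1}$, the matrix $\cO$ exchanges the two
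components of the doublet and $\cO^2$ preserves them. Hence $R=R(J,J')$ is
real, while $R(J,J)=im\|\varphi\|^2$ and $R(J',J')=im\|\varphi'\|^2$. By
(\ref{prop}),
\begin{equation}\label{Wa}
\vev{e^{iB(U)+iC(V)}}_a=e^{-\cE}\,e^{-i(L(U,V)-R)/m},\qquad
\cE=\tfrac12\big(\|\varphi\|^2+\|\varphi'\|^2\big).
\end{equation}

The phase error $R$ can be bounded by the self-energy $\cE$. Let $\tau_*$ be
the minimum of $\tau$ on the support of $J$. Apply (\ref{agmon}) with
$f=\min(\tau,\tau_*)$ and $\chi=\varphi'+it\varphi$. This gives
\[
m\|\varphi'\|^2-t\,(e^{2\tau_*}-1)R+t^2e^{2\tau_*}m\|\varphi\|^2\ge0
\qquad\text{for all real }t,
\]
and therefore
\begin{equation}\label{RE}
|R|\sinh\tau_*\le m\|\varphi\|\,\|\varphi'\|\le m\,\cE .
\end{equation}
From (\ref{energy}) and (\ref{bad}) we have
\begin{equation}
\nu(\cE)\le\cE_0=\frac{\|u\|^2+\|v\|^2}{2m^2}.
\end{equation}
Let $\tilde\nu$ be the probability measure proportional to $e^{-\cE}\nu$. Then
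$\tilde\nu(\cE)\le\nu(\cE)\le\cE_0$, since $e^{-\cE}$ is a decreasing function
of $\cE$. Also $\tilde\nu\le e^{\cE_0}\nu$, since
$\nu(e^{-\cE})\ge e^{-\cE_0}$ by Jensen's inequality. Put
$\theta=\tilde\nu(e^{iR/m}-1)$. On the union of the $N$ events $\cB_\alpha$
with $\alpha$ in the support of $u$, we bound the integrand by $2$. Elsewhere
we use (\ref{good}) and (\ref{RE}). Averaging (\ref{Wa}) leads to the following
statement.

\emph{For every action of the form (\ref{mix}), every $m>0$ and every $T\ge1$,
with $\gamma$ given by (\ref{gamma}),}
\begin{equation}\label{wilson}
\begin{gathered}
\vev{e^{iB(U)+iC(V)}}=\nu(e^{-\cE})\;e^{-iL(U,V)/m}\,(1+\theta),\\
|\theta|\le\frac{\cE_0}{\sinh(n\gamma/2)}
+2Ne^{\cE_0}\Big(\frac{2\Delta^2}{T}\Big)^n .
\end{gathered}
\end{equation}
\emph{The last term is absent if all the $\mu_\alpha$ are supported in
$(0,T]$.}

The factor $\nu(e^{-\cE})$ is positive. For surfaces whose size is polynomial
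in $r$, the phase is therefore $-L(U,V)/m$, up to an exponentially small error,
in two situations. The first is that of bounded mixing variables, in any
dimension. The second is that of arbitrary $\mu_\alpha$ with $\cE_0=O(r)$,
where we take $T$ to be a large constant. This covers loops of length $O(r)$
and any fixed charges in $D=3$. The Aharonov--Bohm phase of the
three-dimensional Born--Infeld $BC$ theory is thus unrenormalized at all
couplings.

\medskip

To go beyond Gaussian mixtures we use a dual representation. Suppose only that
$e^{-\cK(H)}=\int e^{i(\xi,H)}\hat\rho(d\xi)$ for a finite complex measure
$\hat\rho$. Then, for real $J\in\ran Q$,
\begin{equation}\label{dual}
\begin{gathered}
\int_{\ran Q}e^{-S+i\Phi(J)}d\Phi=Z_0\,e^{-iL(J,J)/2m}\;\Xi(J),\\
\Xi(J)=\int\hat\rho(d\xi)\exp\Big[-\frac im(J,\xi)-\frac{i}{2m}(\xi,Q\xi)\Big].
\end{gathered}
\end{equation}
To see this, insert $e^{-\eta\|\Phi\|^2/2}$ and integrate first over $\Phi$.
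The integral is Gaussian, with matrix $\eta-imQ$ and source $J+Q\xi$. The
nonzero eigenvalues of $Q$ come in pairs $\pm\omega$, so the prefactor is
$\prod_{\omega>0}2\pi(\eta^2+m^2\omega^2)^{-1/2}$, which tends to $Z_0$ as
$\eta\to0$. The exponential factor has modulus at most one and tends to
$\exp[-\frac{i}{2m}L(J+Q\xi,J+Q\xi)]$. Dominated convergence on both sides
gives (\ref{dual}).

Consider first $\cK=\cK_B(H_B)+\cK_C(H_C)$, where both terms are of class $C^2$
and vanish at the origin, and
\begin{equation}\label{pd}
e^{-\cK_B}\text{ and }e^{-\cK_C}\text{ are positive definite functions},\qquad
\cK_B''\le1,\quad\cK_C''\le1 .
\end{equation}
The last two conditions are upper bounds on the Hessians. Neither locality nor
convexity is required. An example is
$\sum_x[\frac12c_1H_x^2+c_2(1-\cos H_x)]$ with $c_1,c_2>0$ and $c_1+c_2\le1$,
which has many local minima when $c_1/c_2$ is small. We use a relation between
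variances in dual models, of the kind that van Engelenburg and Lis \cite{vel}
found for height functions.

By Bochner's theorem, $\hat\rho$ is the law of two independent random vectors,
$\xi_1$ on the $p$-cells and $\xi_2$ on the $(p+1)$-cells. They have finite
second moments because their characteristic functions are $C^2$. Integrating
over $\xi_2$ shows that $\Xi(0)$ is the mean of $e^{-\cK_B(h)}$, where
$h=-d\xi_1/m$. Hence $\Xi(0)>0$. Let $[\,\cdot\,]$ be the normalized complex
average defined by the integral $\Xi(0)$. Its restriction to functions of
$\xi_1$ is a probability measure, and by symmetry so is its restriction to
functions of $\xi_2$.

Take $\|u\|=\|v\|=1$, and put $X=(u,\xi_1)$ and $Y=(v,\xi_2)$. Differentiating
(\ref{dual}) gives
\begin{equation}
m\vev{B(U)\,C(V)}-iL(U,V)=[XY]/m .
\end{equation}
In the integral over $\xi_2$, each factor $Y$ acts on $e^{-\cK_B(h)}$ as
$-i\partial_v$. Therefore
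\begin{equation}
[XY]=i\big[X\,\partial_v\cK_B(h)\big],\qquad
[Y^2]=\big[\partial_v^2\cK_B(h)\big]-\big[(\partial_v\cK_B(h))^2\big].
\end{equation}
The right sides involve only $\xi_1$, so the Cauchy--Schwarz inequality applies
to them. With (\ref{pd}) it gives $0\le[Y^2]\le1$ and
$|[XY]|^2\le[X^2](1-[Y^2])$. Exchanging the two fields, we also have
$0\le[X^2]\le1$ and $|[XY]|^2\le[Y^2](1-[X^2])$. Multiplying the two bounds and
using $x(1-x)\le\frac14$ yields $|[XY]|\le\frac12$.

\emph{Under the hypothesis (\ref{pd}), for every $m>0$ the partition function
is positive and, for all $U$ and $V$,}
\begin{equation}\label{sharp}
\big|\,m\vev{B(U)\,C(V)}-iL(U,V)\,\big|\le\frac{\|u\|\,\|v\|}{2m}.
\end{equation}
The constant cannot be lowered. In the free theory, with unit vectors such that
$du=\omega v$ and $d^\dagger v=\omega u$, the left side is
$\omega/(\omega^2+m^2)$ by (\ref{prop}), and equality holds at $m=\omega$. When
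smoothly smeared surfaces on the cubic lattice are dilated by a factor
$\Lambda$, their norms scale as $\Lambda^{p-D/2}$ and $\Lambda^{D/2-p-1}$. The
error in (\ref{sharp}) is then $O(1/m\Lambda)$, and the linking number is again
recovered at every mass.

\medskip

Some condition such as (\ref{mix}) or (\ref{pd}) is needed for a statement
valid at all masses. On a circle with two vertices and two edges we have
$H_B=(x,-x)$, $H_C=(-y,y)$ and $(C,dB)=xy$. Give each cell the double well
$\lambda(H^4-2H^2)$. Then $Z(m)$ is real and analytic, and
$Z(m)/Z(0)\to\cos m$ as $\lambda\to\infty$. For large $\lambda$ it vanishes at
some $m\in(0,\pi)$, where $\vev{xy}=-iZ'/Z$ has a pole.

At large mass, however, no positivity is needed, because (\ref{dual}) admits a
standard cluster expansion. Let $\cK=\sum_\alpha\cK_\alpha(H_\alpha)$, and
suppose that for some constants $\delta>0$ and $c_0$
\begin{equation}\label{gen}
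e^{-\cK_\alpha(h)}=\int e^{i(\xi,h)}\hat\rho_\alpha(d\xi),\qquad
\int e^{\delta\|\xi\|}\,|\hat\rho_\alpha|(d\xi)\le c_0 .
\end{equation}
A small shift of the contour in the Fourier integral shows that such constants
exist for any polynomial with positive definite leading part. They also exist
for the Maxwell terms together with the vertex
$\lambda\|H_{B,\alpha}\|^2\|H_{C,\alpha}\|^2$ of \cite{pertD}, for any
$\lambda\ge0$.

In $\Xi(J)$ we allow complex sources with $\|J_\alpha\|\le q$ on every block,
and we take $m\ge\max(1,2q/\delta)$. Write the exponential in $\Xi$ as a product
of factors $1+g$, one for each block and one for each pair of neighbours. Since
$\|Q\|\le\Delta$,
\[
|g_\alpha|\le\frac{q\|\xi_\alpha\|+\Delta\|\xi_\alpha\|^2}{m}\,
e^{\delta\|\xi_\alpha\|/2},\qquad
|g_{\alpha\beta}|\le\frac{\Delta}{m}\|\xi_\alpha\|\,\|\xi_\beta\| .
\]
Expand the product and group the factors $g$ into connected components. Each
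$\hat\rho_\alpha$ has total mass one, so $\Xi=\sum\prod_k\zeta(P_k)$, where the
sum is over families of disjoint connected sets of blocks $P_k$. The activity
$\zeta(P)$ depends on $J$ only inside $P$. It is a sum of at most
$2^{(\Delta+1)|P|}$ terms. Each term has at least $|P|/2$ factors $g$, and each
block occurs in at most $\Delta+1$ of them. By (\ref{gen}),
\begin{equation}
|\zeta(P)|\le(c/m)^{|P|/2},\qquad c=c(\Delta,\delta,c_0,q).
\end{equation}

We use the Koteck\'y--Preiss theorem \cite{kp} in the following form. Suppose
that $b\ge0$ and that
$\sum_{P\ni\alpha}|\zeta(P)|e^{(1+b)|P|}\le1$ for every $\alpha$. Then
$\Xi\ne0$ and $\log\Xi=\sum_{\cC}\phi(\cC)$, where the clusters $\cC$ are
families of sets $P$ connected by overlaps. The term $\phi(\cC)$ is an analytic
function of the activities in $\cC$ alone, and
\[
\sum_{\cC\text{ covering }\alpha}|\phi(\cC)|\,e^{b\sum_{P\in\cC}|P|}\le1 .
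\]
At most $\Delta^{2k}$ connected sets of size $k$ contain a given block. The
hypothesis therefore holds with $e^{2b}=m/m_0$ whenever
$m\ge m_0=\max(1,\,2q/\delta,\,4e^2\Delta^4c)$. For $J=(u,0)$ and $J'=(0,v)$,
set
\[
\theta'=\log\Xi(J+J')-\log\Xi(J)-\log\Xi(J')+\log\Xi(0).
\]
All clusters cancel in $\theta'$ except those that meet both supports, and
these have $\sum_{P\in\cC}|P|\ge r$. Together with (\ref{dual}), this proves
our last result.

\emph{For every local interaction satisfying (\ref{gen}), every $m\ge m_0$, and
all $u$ and $v$ of norm at most $q$ on each block,}
\begin{equation}\label{large}
\frac{\vev{e^{iB(U)+iC(V)}}}{\vev{e^{iB(U)}}\vev{e^{iC(V)}}}
=e^{-iL(U,V)/m+\theta'},\qquad
|\theta'|\le4N\Big(\frac{m_0}{m}\Big)^{r/2}.
\end{equation}
The bound on $\theta'$ persists when $u$ and $v$ are multiplied by complex
numbers of modulus at most one. Cauchy's estimate for the mixed derivative at
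the origin then gives
\begin{equation}
\big|\,m\vev{B(U)\,C(V)}-iL(U,V)\,\big|\le4mN\Big(\frac{m_0}{m}\Big)^{r/2}.
\end{equation}
This is a convergent version of the perturbative statement of \cite{pertD},
with the Maxwell terms included.

We close with the limits of these results. The gauge fields are abelian and
non-compact. The interacting theories are defined on a lattice:
Eq.~(\ref{cont}) constrains their continuum limits, but we have not shown that
a non-Gaussian limit exists. The decay rate in (\ref{main}) is not optimized.
Finally, when $m$ is small, the $\mu_\alpha$ have unbounded support and $\cE_0$
grows faster than $r$, Eqs.~(\ref{main}) and (\ref{many}) still hold, but the
phase of the Wilson surfaces is in general left open.

\end{document}
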